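\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\rr}{\mathfrak r}
\newcommand{\Env}{\mathcal U}
\newcommand{\mc}{\mathcal}
\newcommand{\m}{\mathbf m}
\newcommand{\proj}{\mathbf P}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}
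\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\UU}{\mathrm{U}}

\begin{document}
\title{Howe Duality for Degenerate Principal Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the isometry group of a sesquilinear space $V$ over $\R$, $\C$ or $\HH$, and $H=G(U)\times G(W)$ the symmetric subgroup attached to an orthogonal decomposition of $V$. We prove that the degenerate principal series $I(s,\chi)$ on the Lagrangian Grassmannian satisfies Howe duality for $H$ at every complex $s\ne-\frac12,-1,-\frac32,\dots$. That is, its irreducible $H$-quotients have multiplicity one, and the representation of the larger factor determines that of the smaller. This proves the archimedean form of the Kudla--Rallis multiplicity one conjecture for these $s$. We show that the conjecture is false without a restriction on $s$. We also obtain $L^2$-correspondences for the unitary principal and complementary series, and show that duality for quotients fails on the other isotropic Grassmannians, the projective space of a symplectic space being left aside.
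\end{abstract}
\maketitle

\section{Introduction}

The restriction of the oscillator representation to a real reductive dual pair is governed by Howe's duality theorem \cite{Ho1}: the irreducible quotients have multiplicity one and form the graph of a bijection. H. He \cite{He1,He2} found such a correspondence, in the $L^2$ sense, in the unitary degenerate principal series on the Lagrangian Grassmannian of a real symplectic group, restricted to a product of two smaller symplectic groups. Huang and He \cite{HH} classified the orbits of such product subgroups on isotropic Grassmannians, and asked whether other degenerate principal series decompose in the same way.

The same restriction problem underlies the doubling method \cite{GPR}. Kudla and Rallis \cite[Conjecture 1.2]{KR2} conjectured, over $p$-adic fields, that the functional given by the local zeta integral is unique at every $s$. Droschl \cite{Dr} proved this. Over $\R$ and $\C$, each boundary orbit contributes infinitely many normal derivatives. There uniqueness is known outside a discrete set of $s$ that depends on the representation (see \cite{GK}), and the multiplicities are known to be bounded \cite{Ko}.

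In this paper we prove a duality theorem for the pairs in Table \ref{pairs}.

{\small
\begin{table}[h]
\caption{Symmetric pairs $(G,H)$ and division algebras $D$}\label{pairs}
\centering
$\begin{array}{|c|c|c|}
\hline
G&H&D\\ \hline
\Sp_{2n}(D)&\Sp_{2m}(D)\times\Sp_{2n-2m}(D)&\R,\ \C\\ \hline
\OO_n(\C)&\OO_m(\C)\times\OO_{n-m}(\C)&\C\\ \hline
\OO(p,q)&\OO(p_1,q_1)\times\OO(p-p_1,q-q_1)&\R\\ \hline
\UU(p,q)&\UU(p_1,q_1)\times\UU(p-p_1,q-q_1)&\C\\ \hline
\Sp(p,q)&\Sp(p_1,q_1)\times\Sp(p-p_1,q-q_1)&\HH\\ \hline
\OO^*(2n)&\OO^*(2m)\times\OO^*(2n-2m)&\HH\\ \hline
\end{array}$
\end{table}}

Here $G=G(V)$ preserves a nondegenerate form $B$ on a $D$-vector space $V$. The space $V=U\odot W$ is an orthogonal sum of nonzero subspaces, and $H=G(U)\times G(W)$. Real symplectic groups may be replaced by their metaplectic covers. Representations are $(\g,K)$-modules unless they are called unitary, and $\Hom_H$ refers to this category. By density, our upper bounds also hold for continuous maps between smooth globalizations.

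Let $M$ be a representation of $G$, and let $\pi$, $\pi'$ be irreducible representations of $G(U)$, $G(W)$. We say that $\pi$ and $\pi'$ \emph{correspond} if $\Hom_H(M,\pi\boxtimes\pi')\ne0$. The largest $\pi$-isotypic quotient of $M$ has the form $\pi\boxtimes\Theta(\pi)$, and the largest $\pi'$-isotypic quotient has the form $\Theta(\pi')\boxtimes\pi'$.

Suppose that $\dim V=2N$ and that $V$ has an isotropic subspace $L$ of dimension $N$, with stabilizer $P$. Let $\nu$ be the character $|\det_\R|$ of $\GL(L)$ if $D\neq\HH$, and its square root if $D=\HH$. Every character of $P$ is $\chi\nu^s$, with $s\in\C$ and $\chi$ trivial on the positive scalars of $\GL(L)$. Put
$$I(s,\chi)=\Ind_P^G(\chi\nu^s)\quad\text{(normalized induction)},\qquad
\mc E=\{-\tfrac12,-1,-\tfrac32,\dots\}.$$
If $\dim U\le\dim W$, then $W$ is the sum of a hyperbolic space and $U^-$, the space $U$ with the form $-B$. Let $Q\subseteq G(W)$ be a parabolic subgroup with Levi factor $\GL_{N-\dim U}(D)\times G(U^-)$. Our first main result is the following.

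\begin{thm}\label{main}
Let $\dim U\le\dim W$ and $M=I(s,\chi)$. Suppose that $s\notin\mc E$, or that $M$ is irreducible.
\begin{enumerate}
\item Each $\Theta(\pi')$ is zero, or has finite length and a unique irreducible quotient. In particular,
$$\dim\Hom_H(I(s,\chi),\pi\boxtimes\pi')\le1,$$
and each $\pi'$ corresponds to at most one $\pi$.
\item If $\dim U=\dim W$, or if $M$ has a unique irreducible quotient, the same holds with $U$ and $W$ interchanged.
\item Every $\pi$ corresponds to a constituent of $\Ind_Q^{G(W)}(\chi\nu^s\boxtimes\chi\pi^\vee)$.
\end{enumerate}
\end{thm}

For metaplectic groups, $\pi$ is taken to be genuine exactly when $\chi$ is, and $\chi\pi^\vee$ means $\pi^\vee$. The set $\mc E$ does not depend on $\pi$, and it misses the half-plane $\operatorname{Re}s>-\frac12$. The case $W=U^-$ gives the archimedean Kudla--Rallis conjecture off $\mc E$, in a stronger form.

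\begin{cor}\label{KR}
Let $W=U^-$ and $s\notin\mc E$. For all irreducible $\pi$ and $\pi'$,
$$\dim\Hom_{G(U)\times G(U)}(I(s,\chi),\pi\boxtimes\pi')=
\begin{cases}1&\text{if }\pi'\simeq\chi\pi^\vee,\\0&\text{otherwise.}\end{cases}$$
\end{cor}

The second main result concerns a wider class of modules, which we call \emph{quadratic} (Definition \ref{quad}). It needs no Lagrangian subspace.

\begin{thm}\label{general}
Let $(G,H)$ be any pair in Table \ref{pairs}, and let $M$ be a quadratic module.
\begin{enumerate}
\item Each nonzero $\Theta(\pi)$ has finite length and a unique irreducible quotient $\theta(\pi)$, which occurs in it only once. The same holds with $U$ and $W$ interchanged.
\item If $M$ underlies an irreducible unitary representation $\Pi$, then
$$\Pi|_H\simeq\int^\oplus\pi\boxtimes\theta(\pi)\,d\mu(\pi)$$
with $\theta$ injective. The groups $G(U)$ and $G(W)$ generate von Neumann algebras that are each other's commutants.
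\end{enumerate}
Every irreducible $I(s,\chi)$ is quadratic, and so is every constituent of any $I(s,\chi)$ that has a one-dimensional $K$-type.
\end{thm}

Thus part (2) applies to the irreducible unitary principal series and the complementary series on every Lagrangian Grassmannian. The third main result marks the limits of duality. Let $\Gr_G(r)$ be the Grassmannian of isotropic $r$-dimensional subspaces.

\begin{thm}\label{sharp}\text{}
\begin{enumerate}
\item For every $s\in\mc E$, Theorem \ref{main}(1) fails for some unitary group and some $\chi$.
\item For $G=\Sp_4(\C)$ and $s=-1$, and for $G=\OO(2,2)$ and $s=-\frac32$, there are $U$ and $\pi$ with $W=U^-$ and $\dim\Hom_H(I(s,1),\pi\boxtimes\pi^\vee)\ge2$.
\item Let $0<2r<\dim V$ and $\Gr_G(r)\neq\emptyset$, with $r\ge2$ if $G$ is symplectic. Let $M$ be the representation on sections of any equivariant line bundle over $\Gr_G(r)$. Then some irreducible representation of one factor of $H$ corresponds to infinitely many of the other.
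\end{enumerate}
\end{thm}

So the Kudla--Rallis conjecture does not extend verbatim to archimedean fields. We do not decide whether multiplicity one survives for real symplectic and unitary groups at the points of $\mc E$ where $I(s,\chi)$ is reducible.

The proof of duality is algebraic. We filter $M$ by the degree of its $K_U$-types, following Howe \cite{Ho1}. For general $s$ there is no Fock model, and the main new step, Lemma \ref{key}, replaces joint harmonics by the matrix relations $x^2=x^tx=0$. The comparison of dimensions that follows it is the one Geng and Wu \cite{GW} use for the oscillator representation. When $I(s,\chi)$ needs several generators, we separate them by a tensor product argument modeled on the lower bound in the conservation relations \cite{KR2,SZ}. The orbits studied in \cite{HH} enter in Theorem \ref{sharp}, where the closed ones supply the counterexamples. A related jump of multiplicity, for reducible target representations, appears in \cite{KS}.

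Section 2 treats quadratic modules. Sections 3--5 analyze $I(s,\chi)$, Section 6 proves Theorem \ref{main}, and Section 7 proves Theorem \ref{sharp}.

\section{Preliminary}

\subsection{Settings}
Regard $V$ as a real vector space and $D$ as an algebra of operators on it. Standard bases of $U$ and $W$ give a Euclidean inner product $(\,,)$ with $U\perp W$, and an orthogonal operator $J$ preserving $U$ and $W$, such that
$$\operatorname{Re}B(u,v)=(Ju,v),\qquad J^2=\pm1,\qquad JDJ^{-1}=D=D^t.$$
The algebra $\mc A=D+DJ$ is closed under transposition and commutes with the projections $\proj_U$, $\proj_W$. The real Lie algebra of $G$ is
\begin{equation}\label{lie}
\g_0=\{x\in\End_D(V)\mid x^t=-JxJ^{-1}\}.
\end{equation}
Its complexification is $\g=\kk\oplus\p$, split into skew and symmetric parts. Let $K$, $K_U$, $K_W$ be the corresponding maximal compact subgroups, $K_H=K_U\times K_W$, and $K^0$ the identity component of $K$. Write $\h=\g_U\oplus\g_W$, and let $\rr$ be the orthogonal complement of $\h\cap\p$ in $\p$.

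The group $K_U$ acts on $U$ through the group of all orthogonal maps commuting with $\mc A$. This is a product of compact groups $\OO(n)$, $\UU(n)$ or $\Sp(n)$, acting by copies of their standard representations. The first fundamental theorem of invariant theory \cite{Ho2} therefore reads:
\begin{equation}\label{FFT}
\parbox{0.8\textwidth}{every $K_U$-invariant multilinear form on $U$ is a linear combination of products of the bilinear forms $(au,v)$, $a\in\mc A$.}
\end{equation}

Let $\langle x,y\rangle$ be $\frac12\tr_\R(xy)$ if $D\ne\HH$, and $\frac14\tr_\R(xy)$ if $D=\HH$. This form identifies $S(\g)=\gr\Env(\g)$ with the complex polynomials on $\g_0$. In particular, the matrix entries of $x^2$ and $x^tx$ are elements of $S^2(\g)$.

We shall use that
\begin{equation}\label{center}
\g_U^{K_U}\subseteq\kk_U.
\end{equation}
Indeed, if a real $Y\in\p_U$ is fixed by $K_U$, then $[Y,\p_U]\perp\kk_U$. So $Y$ is central, and $\exp\R Y$ lies in the center of $G(U)$. That center is compact, so $Y=0$.

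\subsection{Quadratic modules and $K_U$-invariants}

\begin{dfn}\label{quad}
A $(\g,K)$-module $M$ is \emph{quadratic} if it is generated by a finite-dimensional $K$-submodule $\Lambda$ such that
\begin{enumerate}
\item[(Q1)] $\Lambda$ is irreducible under $K^0K_U$ and under $K^0K_W$;
\item[(Q2)] the entries of $x^2$ and $x^tx$ lie in the ideal $\gr\Ann_{\Env(\g)}\Lambda$ of $S(\g)$.
\end{enumerate}
\end{dfn}

If $\dim\Lambda=1$, then $\kk\subseteq\gr\Ann\Lambda$, so $x^t\equiv x$ and only the condition on $x^2$ has to be checked. In general $x$ commutes with $D$ and $xJx=-Jx^tx$. So (Q2) gives $xax\equiv0$ for all $a\in\mc A$, that is,
\begin{equation}\label{reroute}
x\,\proj_U\,a\,x\equiv-x\,\proj_W\,a\,x\pmod{\gr\Ann\Lambda}.
\end{equation}

Fix a quadratic module $M$. Let $M_{-1}=0$ and $M_d=\sum_{e\le d}\Env(\h)\,\rr^e\Lambda$. These are $(\h,K_H)$-submodules, and they exhaust $M$ because $\g=\h+\rr+\kk$. For $u\in U$ and $w\in W$, let $q(u,w)$ be the linear function $x\mapsto\frac12((x+x^t)u,w)$. These elements span $\rr$.

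Decompose $\Lambda=\bigoplus_j\sigma_j\boxtimes\sigma_j'$ into irreducible $K_H$-modules. Taking tensor products with $U$ and $W$ over $\R$, define $K_H$-maps
\begin{gather*}
\beta_{j,d}:(\sigma_j\otimes U^{\otimes d})\boxtimes(\sigma_j'\otimes W^{\otimes d})\longrightarrow M_d,\\
(\xi\otimes u_1\otimes\cdots\otimes u_d)\otimes(\xi'\otimes w_1\otimes\cdots\otimes w_d)\longmapsto q(u_1,w_1)\cdots q(u_d,w_d)(\xi\otimes\xi').
\end{gather*}
Their images generate $M_d/M_{d-1}$ over $\h$.

\begin{lem}\label{key}
Every $K_U$-map $\phi:\sigma_j\otimes U^{\otimes d}\to M$ is congruent modulo $M_{d-1}$ to a finite sum of maps
$$\zeta\longmapsto y\,\beta_{j,d}(\zeta\otimes\zeta'),\qquad y\in\Env(\g_W),\quad\zeta'\in\sigma_j'\otimes W^{\otimes d}.$$
The same holds with $U$ and $W$ interchanged.
\end{lem}

\begin{proof}
Let $\mc N=\{y\in\Env(\g)\mid y\Lambda\subseteq M_{d-1}\}$. This subspace is $K_U$-stable, and
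\begin{equation}\label{grN}
\gr\mc N\supseteq\gr\Ann\Lambda+\sum_{e<d}S(\h)S^e(\rr)S(\kk).
\end{equation}
Call a map from $U^{\otimes d}$ to $\Env(\g)$ \emph{standard} if it is a sum of maps
$$u_1\otimes\cdots\otimes u_d\longmapsto y\,q(u_1,w_1)\cdots q(u_d,w_d)\,z,$$
with $w_i\in W$, $y\in\Env(\g_W)$ and $z\in\Env(\kk_U)^{K_U}$. Define standard maps to $S(\g)$ in the same way.

\emph{Step 1. Every $K_U$-map $U^{\otimes d}\to S(\g)$ is standard modulo $\gr\mc N$.}

Such a map is a $K_U$-invariant polynomial in $x,u_1,\dots,u_d$ that is linear in each $u_i$. Let $\{w_\alpha\}$ be a real basis of $W$. By \eqref{lie}, $x$ is determined by the operator $\proj_Ux\proj_U$, the vectors $\proj_Uxw_\alpha\in U$, and the invariant block $\proj_Wx\proj_W$. Apply \eqref{FFT} to these data, and remove transposes by \eqref{lie}. We find that the invariants are generated by $S(\g_W)$ and the functions
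$$\tr(\proj_U\Omega),\qquad(\Omega e,e'),\qquad\text{where}\quad
\Omega=a_0\,x\,\proj_Ua_1\,x\cdots\proj_Ua_{l-1}\,x\,a_l.$$
Here $l\ge0$ is the number of factors $x$, the $a_i$ lie in $\mc A$, and each of $e,e'$ is some $u_i$ or $w_\alpha$. By \eqref{reroute}, any $\proj_U$ standing between two factors $x$ may be replaced by $-\proj_W$. So modulo $\gr\Ann\Lambda$ the nonconstant generators are of four kinds.
\begin{enumerate}
\item The functions $(\Omega w_\alpha,w_{\alpha'})$ are congruent to elements of $S(\g_W)$. So are the traces with $l\ge2$, by cyclicity.
\item The traces with $l=1$ lie in $\kk_U^{K_U}$, by \eqref{center}.
\item The functions $(\Omega u_i,u_{i'})$ take values in $S(\g_U)$.
\item A function involving exactly one $u_i$ is congruent to a sum of terms $y\cdot(xau_i,w)$, with $y\in S(\g_W)$, $a\in\mc A$, $w\in W$. The operator $x+x^t$ commutes with $D$ and anticommutes with $J$. Hence $(xau_i,w)\in q(u_i,w')+\kk$, where $w'$ depends only on $a$ and $w$.
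\end{enumerate}
Consider a product of generators that is linear in each $u_i$. If it has a factor of kind (3), it has fewer than $d$ factors of kind (4), so it takes values in $\gr\mc N$ by \eqref{grN}. Otherwise it has $d$ factors of kind (4), and by \eqref{grN} it is standard modulo $\gr\mc N$.

\emph{Step 2. Every $K_U$-map $\Phi:U^{\otimes d}\to\Env(\g)$ is standard modulo $\mc N$.}

Suppose that $\Phi$ has filtration degree $e$. By Step 1, its symbol is the sum of a standard map of degree $e$ and a $K_U$-map into $\gr^e\mc N$. The first lifts to a standard map of filtration degree $e$. The second lifts to a $K_U$-map into $\mc N$ of filtration degree $e$, by complete reducibility. Subtract the lifts and use induction on $e$.

\emph{Step 3.} By (Q1) and Burnside's theorem, $\End\Lambda$ is spanned by the operators $yk$ with $y\in\Env(\kk)$, $k\in K_W$. Therefore the $K_U$-map
$$\Env(\g)\otimes\sigma_j'\longrightarrow\Hom_\C(\sigma_j,M),\qquad y\otimes\xi'\longmapsto\big(\xi\mapsto y(\xi\otimes\xi')\big)$$
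is surjective. So $\phi$ is a sum of maps $\xi\otimes\mathbf u\mapsto\Phi(\mathbf u)(\xi\otimes\xi')$, with $\Phi$ as in Step 2. Since $\Env(\kk_U)^{K_U}$ acts on $\sigma_j$ by scalars, the lemma follows. The definitions are symmetric in $U$ and $W$.
\end{proof}

\subsection{Duality for quadratic modules}
For a $(\g_U,K_U)$-module $A$ and a $(\g_W,K_W)$-module $A'$, put
$$X_{j,e}(A)=\Hom_{K_U}(\sigma_j\otimes U^{\otimes e},A),\qquad
Y_{j,e}(A')=\Hom_{K_W}(\sigma_j'\otimes W^{\otimes e},A').$$
Let $\deg A$ be the least $e$ such that $X_{j,e}(A)\ne0$ for some $j$.

\begin{lem}\label{count}
Let $T:M\to A\boxtimes A'\ne0$ be a surjective $(\h,K_H)$-map. Then $d=\deg A$ is finite, and $\dim X_{j,d}(A)=\dim Y_{j,d}(A')<\infty$ for every $j$.
\end{lem}

\begin{proof}
Let $d$ be least with $T(M_d)\ne0$, and put
$$t_j=T\beta_{j,d}\in X_{j,d}(A)\otimes Y_{j,d}(A').$$
Some $t_j$ is nonzero. Every element of $X_{j,e}(A)\otimes A'$ lifts to a $K_U$-map $\sigma_j\otimes U^{\otimes e}\to M$, whose image lies in $M_e$ by Lemma \ref{key}. Hence $X_{j,e}(A)=0$ for $e<d$, and $d=\deg A$.

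For $e=d$, Lemma \ref{key} says that $X_{j,d}(A)\otimes A'$ is generated over $\g_W$ by the vectors $t_j(\zeta')$. So if $\ell\in X_{j,d}(A)^*$ satisfies $(\ell\otimes1)t_j=0$, then $\ell\otimes1$ kills $X_{j,d}(A)\otimes A'$, and $\ell=0$. Thus $\dim X_{j,d}(A)$ is the rank of the tensor $t_j$. By symmetry, so is $\dim Y_{j,d}(A')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(1) and (2)]
(1) Let $\Theta=\Theta(\pi)\ne0$ and $d=\deg\pi$, and let $Y$ be the exact functor $\bigoplus_jY_{j,d}$. By Lemma \ref{count}, $\dim Y(A')$ is the same positive integer for all nonzero quotients $A'$ of $\Theta$. So $Y$ vanishes on every proper submodule, and hence on the sum of all proper submodules. That sum is therefore proper. The quotient by it is the unique irreducible quotient, and is the only subquotient in a composition series on which $Y$ is nonzero.

The images of the maps in $Y(\Theta)$ span a finite-dimensional subspace. It generates $\Theta$ and is stable under the $K_W$-invariant part of the center of $\Env(\g_W)$. By Harish-Chandra's finiteness theorem, $\Theta$ has finite length.

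(2) Write $\Pi|_H=\int^\oplus(\pi\boxtimes\pi')\otimes\mc M_{\pi,\pi'}\,d\mu$. The space $\Pi^\infty$ is nuclear. So for almost every $(\pi,\pi')$ there is a continuous $H$-map from $\Pi^\infty$ to the fiber, with dense image \cite{Be}. This embeds $\mc M_{\pi,\pi'}^*$ in $\Hom_H(M,\pi\boxtimes\pi')$. By (1), the multiplicities are one, and $\mu$ is carried by a Borel set on which both projections are injective. The integral is then the central decomposition for each of $G(U)$ and $G(W)$, which gives the statement about commutants.
\end{proof}

The last sentence of Theorem \ref{general} is proved in Section \ref{relations}.

\section{Lagrangian Grassmannians}

In Sections 3--6, $I=I(s,\chi)$. It consists of the $K$-finite functions on $G$ with $f(gp)=(\chi\nu^{s+\rho})(p)^{-1}f(g)$, where $\nu^{2\rho}$ is the modulus of $P$. The action is by left translation. We identify $f$ with its restriction to $K$.

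\subsection{The action of $\p$ on the $K$-types}
Let $Z\in\p$ act by $1$ on $L$ and by $-1$ on $JL$. For $Y\in\p$, put $\omega_Y(k)=\langle Y,\Ad(k)Z\rangle$. Let $C=-\sum K_i^2$ be the Casimir operator of $K$, where $\{K_i\}$ is orthonormal for $-\langle\,,\rangle$. The next formula is the spectrum generating relation of \cite{BOO}. We include a proof to fix the constants.

\begin{lem}\label{transition}
An element $Y\in\p$ acts on $I$ by $s\,\omega_Y+\frac14[C,\omega_Y]$.
\end{lem}

\begin{proof}
Let $Y$ be real. Write $Y'=\Ad(k^{-1})Y=Y_{-2}+Y_0+Y_2$ in eigenvectors of $\operatorname{ad}Z$. Then $Y'=Y_0+\frac12[Y',Z]+2Y_2$, with $[Y',Z]\in\kk$ and $d\nu(Y_0)=\omega_Y(k)$. If $R$ denotes the right action, it follows that
\begin{equation}\label{action}
(Yf)(k)=(s+\rho)\,\omega_Y(k)f(k)-\tfrac12(R([Y',Z])f)(k).
\end{equation}
Since $R(K_i)\omega_Y=-\langle K_i,[Y',Z]\rangle$, we have $[C,\omega_Y]=(C\omega_Y)-2R([Y',Z])$. So the two operators in the lemma differ by multiplication by a real function independent of $s$. Both are skew-adjoint on $L^2(K)$ when $s=0$, so this function is zero.
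\end{proof}

Let $I^0\subseteq I$ consist of the sections supported on the component of $G/P$ containing $L$. Thus $I^0=I$ unless $G$ is $\OO(N,N)$ or $\OO_{2N}(\C)$. That component is a compact symmetric space. By the Cartan--Helgason theorem for line bundles \cite{Sc}, $I^0=\bigoplus_\m I_\m$ is multiplicity free under $K^0$, with the highest weights in Table \ref{types}. These lists are standard; see \cite{Sa,LZ1,LZ2}. The module $I$ is multiplicity free under $K$.

{\small
\begin{table}[h]
\caption{The $K^0$-types $I_\m$, for $\m=(m_1\ge\dots\ge m_n)\in\Z^n$}\label{types}
\centering
\renewcommand{\arraystretch}{1.25}
$\begin{array}{|c|c|c|c|}
\hline
G&n&\text{Highest weight}&\delta_j(t)\\ \hline
\Sp_{2N}(\R),\ \Mp_{2N}(\R)&N&(2m_j+\gamma)&2t+\gamma+\frac{N+3}2-j\\
\UU(N,N)&N&(m_j+\gamma)\boxtimes(m_j)^\vee&t+\frac{\gamma+N}2+1-j\\
\OO^*(4N)&N&(m_1,m_1,m_2,m_2,\dots)&t+N+\frac32-2j\\ \hline
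\OO(N,N)&\lfloor N/2\rfloor&(m_j)\boxtimes(m_j)^\vee&t+\frac{N+1}2-j\\
\OO_{2N}(\C)&\lfloor N/2\rfloor&(m_1,m_1,m_2,m_2,\dots)+(|\gamma|,\dots,|\gamma|)&\frac{t+|\gamma|+N+1}2-j\\
\Sp_{2N}(\C)&N&(2m_j+|\gamma|)&t+\frac{|\gamma|+N+2-j}2\\
\Sp(N,N)&N&(m_j)\boxtimes(m_j)&t+N+\frac32-j\\ \hline
\end{array}$
\end{table}}

For $D=\C$ we have written $\chi=(\det/|\det|)^\gamma$ with $\gamma\in\Z$. In the first row, $\gamma\in\frac12\Z$ is chosen so that the character $\det^\gamma$ of $K$ agrees with $\chi$ on $K\cap P$. We call the first three rows \emph{Hermitian}. In them $\m$ is unrestricted. In the other rows $m_n\ge0$, except that for $\OO(2n,2n)$ the condition is $m_{n-1}\ge|m_n|$. For $\OO_{2N}(\C)$ with $N$ odd, the sequence $(m_1,m_1,\dots)$ ends with $0$.

The last column comes from the usual formula for the eigenvalue $c(\m)$ of $C$ on $I_\m$:
\begin{equation}\label{step}
\tfrac14\big(c(\m+e_j)-c(\m)\big)=\delta_j(m_j)\in\tfrac12\Z.
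\end{equation}
A \emph{base point} is $\mathbf k=(k,\dots,k)$, where $k\in\Z$ is arbitrary in the Hermitian cases and $k=0$ in the others.

\begin{lem}\label{path}
Let $s\notin\mc E$ and let $\mathbf k$ be a base point. Suppose that, for every $j$,
$$\delta_j(t)>0\quad\text{for }k\le t<m_j,\qquad\delta_j(t)<0\quad\text{for }m_j\le t<k.$$
Then $I_\m\subseteq\Env(\g)I_{\mathbf k}$.
\end{lem}

\begin{proof}
Put $e=\sum|m_j-k|$. The $K^0$-finite functions on the component of $G/P$ contain highest weight vectors of index $e_1+\dots+e_j$ that have degree $j$ in the $\omega_Y$. They are principal minors, or Pfaffians, of $\Ad(k)Z$. The same holds for the index $-e_{n-j+1}-\dots-e_n$ in the Hermitian cases, and for $e_1+\dots+e_{n-1}-e_n$, with degree $n$, in the case of $\OO(2n,2n)$. Multiplying a highest weight vector of $I_{\mathbf k}$ by such functions gives $I_\m\subseteq\omega(\p)^eI_{\mathbf k}$.

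As $I^0$ is multiplicity free, there is a chain $\mathbf k=\m^0,\m^1,\dots,\m^e=\m$ with $I_{\m^{i+1}}\subseteq\omega(\p)I_{\m^i}$. Successive highest weights differ by a weight of $\p$, so $\m^{i+1}-\m^i$ is $0$ or some $\pm e_j$. By the choice of $e$, each step moves one coordinate one unit from $k$ towards $m_j$. By hypothesis and \eqref{step}, each step raises $\frac14C$ by an element $\delta$ of $\frac12\Z_{>0}$. By Lemma \ref{transition}, the component of $Y$ from $I_{\m^i}$ to $I_{\m^{i+1}}$ is $s+\delta$ times that of $\omega_Y$. Since $s+\delta\ne0$, the lemma follows.
\end{proof}

In the last four rows of Table \ref{types}, every $\m$ satisfies the hypothesis with $k=0$. This gives:

\begin{cor}\label{cyclic}
If $s\notin\mc E$ and $G$ is not Hermitian, then $I$ is generated by the $K$-span $\Lambda_0$ of $I_{\mathbf0}$.
\end{cor}

\subsection{Quadratic relations}\label{relations}

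\begin{lem}\label{isquad}
Let $s$ be arbitrary. Every one-dimensional $K$-type of $I$ satisfies \textup{(Q1)} and \textup{(Q2)}. So does $\Lambda_0$ when $G$ is $\Sp_{2N}(\C)$ or $\OO_{2N}(\C)$ and $\gamma\ne0$.
\end{lem}

\begin{proof}
If $D=\R$, let $V'$ be the complexification of $V$. Otherwise let $V'$ be $V$ with the complex structure $i$ or $-i$ from $D$. Let $L'\subseteq V'$ correspond to $L$. For dual bases $\{X_a\}$, $\{X^a\}$ of $\g_0$, consider
$$E=\sum X_a\otimes X^a\in\Env(\g)\otimes\End V'.$$
This is a matrix over $\Env(\g)$ with symbol $x$.

View $I\otimes V'$ as a space of functions $G\to V'$. Those with $f(g)\in gL'$ form a submodule. The submodule and the quotient are both induced from irreducible finite-dimensional representations of $P$, so the Casimir element of $\g$ acts on them by scalars. It also acts by scalars on $I$ and on $V'$. Hence $E$ acts by a scalar $\alpha$ on the submodule and by a scalar $\beta$ on the quotient. The entries of $(E-\alpha)(E-\beta)$ thus annihilate $I$, and the entries of $x^2$ lie in $\gr\Ann I$. This proves the first assertion.

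For the second, we may assume by complex conjugation that $\gamma=-m<0$. Let $F$ be the space of holomorphic functions on $G$ with $\phi(gp)=\det(p|_L)^m\phi(g)$. Let $f_0$ be the $K$-fixed vector of $I(s+\frac m2,1)$ with $f_0(1)=1$. By the Borel--Weil theorem, $\Lambda_0=f_0F$. For the symplectic group, $F$ is irreducible under $K^0$. For the orthogonal group, it is the sum of two inequivalent $K^0$-types exchanged by $K\setminus K^0$, and this set meets both $K_U$ and $K_W$. So (Q1) holds.

Take $V'=V$ and put $E'=-\sum X_a\otimes(X^a)^t$, with symbol $-x^t$. The entries of $E'$ are antiholomorphic derivatives, so they kill $F$. The entries of $E+E'$ lie in $\kk$, so they kill $f_0$. Hence, for $\phi\in F\otimes V$,
$$(E+E')(f_0\phi)=f_0\,E\phi,\qquad (E'(f_0\phi))(k)=-b\,kZk^{-1}\phi(k),$$
where the second formula follows from \eqref{action}, with $b=s+\frac m2+\rho$.

The space $F$ lies in a degenerate principal series. So by the first part of the proof, there is a scalar $\beta$ such that $(E-\beta)\phi$ takes its value at $k$ in $kL$, where $kZk^{-1}$ acts by $1$. Therefore $(E'+b)(E+E'-\beta)$ kills $\Lambda_0\otimes V$. Its symbol is $(x^2)^t-x^tx$. So the entries of the complex matrix $x^tx$ lie in $\gr\Ann\Lambda_0$. This matrix is Hermitian, so their real and imaginary parts lie there as well.
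\end{proof}

Every $I$ contains a $K$-type covered by Lemma \ref{isquad}, and (Q2) passes to subquotients. This completes the proof of Theorem \ref{general}. With Corollary \ref{cyclic}, we also get:

\begin{cor}\label{easy}
The module $I$ is quadratic if it is irreducible. It is also quadratic if $s\notin\mc E$ and $G$ is $\Sp(N,N)$, $\Sp_{2N}(\C)$, or $\OO_{2N}(\C)$ with $\gamma\ne0$.
\end{cor}

\subsection{Modules of small rank}
In the remaining cases, $I$ has several one-dimensional $K$-types. For a Hermitian group write $\p=\p^+\oplus\p^-$ as usual. For $\OO(N,N)$ and $\OO_{2N}(\C)$, which we call the \emph{orthogonal} cases, put $\p^+=\p$ and $\p^-=0$. Then $K$ acts on $\p^+$ through the group $\mathbf K$ below.
$$\begin{array}{|c|c|c|c|c|}
\hline
G&\mathbf K&\p^+&G_i&\mc S_i\\ \hline
\Sp_{2N}(\R),\ \Mp_{2N}(\R)&\GL_N&S^2\C^N&\OO_i&S(\C^N\otimes\C^i)\\
\UU(N,N),\ \OO(N,N)&\GL_N\times\GL_N&\C^N\otimes\C^N&\GL_i&S(\C^N\otimes\C^i\oplus\C^N\otimes\C^{i*})\\
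\OO^*(4N),\ \OO_{2N}(\C)&\GL_{2N}&\bigwedge^2\C^{2N}&\Sp_{2i}&S(\C^{2N}\otimes\C^{2i})\\ \hline
\end{array}$$
Let $\mc P_r\subseteq S^r(\p^+)$ be the span of the $r\times r$ minors, or of the $2r\times2r$ Pfaffians in the last row. It is irreducible under $K$ for $0\le r\le N$. The space $\mc P_N$ affords a character $\varepsilon$, equal to $\det^2$, $\det\boxtimes\det$ or $\det$ in the three rows. The fundamental theorems of invariant theory \cite{Ho2} give
$$A_i:=S(\p^+)/(\mc P_{i+1})\simeq\mc S_i^{G_i}.$$

\begin{lem}\label{disjoint}
Let $M'$ and $M''$ be $(\g,K)$-modules generated by one-dimensional $K$-types $\xi$ and $\xi\varepsilon^l$. Assume $l\ge1$, and $l=1$ in the orthogonal cases. Let $0\le i,i'<N$ with $i+i'<\dim W$. Suppose that $\mc P_{i+1}\otimes\xi$ does not occur in $M'$, and that $\mc P_{i'+1}^\vee\otimes\xi\varepsilon^l$ does not occur in $M''$. Then $M'$ and $M''$ have no common irreducible $(\g_W,K_W)$-quotient.
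\end{lem}

\begin{proof}
In the Hermitian cases, let $\iota$ be a Chevalley involution of $G$ inverting a compact Cartan subgroup of $H$. In the orthogonal cases, let $\iota$ be the identity. Then $\iota$ preserves $K$ and $G(W)$, and it carries each irreducible representation of either group to its contragredient \cite{MVW,Pr,Ad}. So a common quotient gives a nonzero $(\g_W,K_W)$-invariant functional on $M'\otimes(M'')^\iota$.

Filter each factor from its generator, and restrict the functional to the first step of the product filtration on which it is nonzero. This gives a nonzero $K_W$-invariant functional on the associated graded module, vanishing on the image of $\p_W^+$. By hypothesis, $\mc P_{i+1}$ kills $\gr M'$ and $\mc P_{i'+1}$ kills $\gr(M'')^\iota$. Hence there is a nonzero $K_W$-invariant in
$$\frac{A_i\otimes A_{i'}}{\p_W^+(A_i\otimes A_{i'})}\otimes S(\p^-)\otimes S(\p^-)\otimes\varepsilon^{-l}.$$

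Let $\mathbf K_W\subseteq\mathbf K$ be the product of general linear groups attached to $W$. The first factor above is a sum of polynomial representations of $\mathbf K_W$. We claim that it has an irreducible summand $\tau$ with $\tau\otimes\varepsilon^{-1}$ polynomial. In the Hermitian cases this holds because $K_W$ is Zariski dense in $\mathbf K_W$ and $S(\p^-)$ is a sum of duals of polynomial representations. In the orthogonal cases, some $\tau\otimes\varepsilon^{-1}$ has a vector fixed by the orthogonal subgroup $K_W$. Its highest weight is then even, by the Cartan--Helgason theorem. So all entries of the highest weight of $\tau$ are odd, hence positive.

Now $A_i\otimes A_{i'}$ is the space of $(G_i\times G_{i'})$-invariants in $\mc S_{i+i'}$. So it is a direct summand for the actions of $\p^+$ and $\mathbf K$. Factor $\mc S_{i+i'}=\mc S_U\otimes\mc S_W$. The group $\mathbf K_W$ acts trivially on $\mc S_U$, and $\p^+_W$ acts by the quadratic $G_{i+i'}$-invariants of $\mc S_W$. Thus $\tau$ occurs in the space of $G_{i+i'}$-harmonics in $\mc S_W$. By \cite{KV,Ho2}, the following number is then at most $i+i'$ in the three respective rows:
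\begin{itemize}
\item the total length of the first two columns of the Young diagram of $\tau$;
\item the total length of the first columns of its two Young diagrams;
\item the length of the first column of its Young diagram.
\end{itemize}
Since $\tau\otimes\varepsilon^{-1}$ is polynomial, this number equals $\dim W$. This contradicts $i+i'<\dim W$.
\end{proof}

\section{Groups of Hermitian Type}

Let $G$ be $\Sp_{2N}(\R)$, $\Mp_{2N}(\R)$, $\UU(N,N)$ or $\OO^*(4N)$. The $K$-type $I_{\mathbf k}$ is a character $\xi_k=\xi_0\varepsilon^k$. It generates a quadratic submodule $R_k$ of $I$. The function $\delta_j(t)$ is strictly increasing in $t$ and strictly decreasing in $j$.

\begin{thm}\label{herm}
Let $s\notin\mc E$ and $\dim W\ge N$.
\begin{enumerate}
\item $I=\sum_kR_k$. Moreover, $R_k\subseteq R_{k+1}$ for $k\ll0$, and $R_{k+1}\subseteq R_k$ for $k\gg0$.
\item For $k<k'$, the modules $R_k/(R_k\cap R_{k+1})$ and $R_{k'}/(R_{k'}\cap R_{k'-1})$ have no common irreducible $(\g_W,K_W)$-quotient.
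\end{enumerate}
\end{thm}

\begin{proof}
(1) Given $\m$, let $k$ be the least integer such that $\delta_j(k)>0$ for all $j$ with $m_j>k$. By minimality, there is $j_0$ with $m_{j_0}\ge k$ and $\delta_{j_0}(k-1)\le0$. If $m_j<k$, then $j>j_0$, so $\delta_j(t)<0$ for all $t<k$. Lemma \ref{path} gives $I_\m\subseteq R_k$. The same lemma gives the two inclusions.

(2) Call the two modules $M'$ and $M''$. Let $I_{k,r}$ be the $K$-type with index $\mathbf k+e_1+\dots+e_r$. Then
$$I_{k,r}\simeq\mc P_r\otimes\xi_k\simeq\mc P_{N-r}^\vee\otimes\xi_{k+1}.$$
Let $a$ be the number of $j$ with $\delta_j(k)\ge0$. Since $\delta_j(k)<0$ for $j>a$, Lemma \ref{path} gives $I_{k,a}\subseteq R_{k+1}$. If $a=0$, then $M'=0$ and we are done. Otherwise $\mc P_a\otimes\xi_k$ does not occur in $M'$, because $I$ is multiplicity free.

For $j\le a-1$ we have $\delta_j(k'-1)\ge\delta_j(k)>0$. So $I_{k'-1,a-1}\subseteq R_{k'-1}$, and $\mc P^\vee_{N-a+1}\otimes\xi_{k'}$ does not occur in $M''$. Apply Lemma \ref{disjoint} with $i=a-1$ and $i'=N-a$, whose sum is $N-1$.
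\end{proof}

\section{Orthogonal Groups}

Let $G$ be $\OO(N,N)$, or $\OO_{2N}(\C)$ with $\gamma=0$. Then $\Lambda_0=\C v_0\oplus\C v_1$ is the sum of two characters $\xi_0$ and $\xi_1=\xi_0\varepsilon$ of $K$. They generate quadratic submodules $R_0$ and $R_1$.

\begin{thm}\label{orth}
Let $s\notin\mc E$ and $\dim W\ge N$. Then $I=R_0+R_1$. The modules $R_0/(R_0\cap R_1)$ and $R_1/(R_0\cap R_1)$ have no common irreducible $(\g_W,K_W)$-quotient.
\end{thm}

\begin{proof}
The first assertion is Corollary \ref{cyclic}. The element $\Ad(k)Z$ is an invertible matrix in $\C^N\otimes\C^N$ or $\bigwedge^2\C^{2N}$. Evaluating $\mc P_r$ on it and multiplying by $v_0$, we get $K$-types $F_r\simeq\mc P_r\otimes\xi_0$ of $I$, with $F_r\subseteq\omega(\p)F_{r-1}$.

For $1\le r\le n=\lfloor N/2\rfloor$, passing from $F_{r-1}$ to $F_r$ raises $\frac14C$ by $\delta_r(0)\in\frac12\Z_{>0}$. By Lemma \ref{transition}, $F_n\subseteq R_0$. Since $F_n\simeq\mc P_{N-n}\otimes\xi_1$, this $K$-type does not occur in $R_1/(R_0\cap R_1)$. By symmetry, $\mc P_{N-n}\otimes\xi_0$ does not occur in $R_0/(R_0\cap R_1)$. All $K$-types are self-dual. Apply Lemma \ref{disjoint} with $i=i'=N-n-1$, whose sum is at most $N-1$.
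\end{proof}

\section{The Correspondence}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
If $I$ is quadratic, Theorem \ref{general} applies. So by Corollary \ref{easy} we may assume that $s\notin\mc E$ and that we are in the setting of Section 4 or 5. Note that $\dim W\ge N$.

Let $T:I\to\Theta\boxtimes\pi'$ be the largest $\pi'$-isotypic quotient. Then $T(R_k)=\Theta_k\boxtimes\pi'$ for submodules $\Theta_k$ whose sum is $\Theta$. If $\Theta_k\not\subseteq\Theta_{k\pm1}$, then $\pi'$ is a quotient of $R_k/(R_k\cap R_{k\pm1})$. By Theorems \ref{herm} and \ref{orth}, there is therefore no pair $k<k'$ with
$$\Theta_k\not\subseteq\Theta_{k+1}\qquad\text{and}\qquad\Theta_{k'}\not\subseteq\Theta_{k'-1}.$$
In the orthogonal cases, this says that one of $\Theta_0$, $\Theta_1$ contains the other. In the Hermitian cases, together with Theorem \ref{herm}(1), it says that the $\Theta_k$ increase up to some index and decrease from there on. In both cases $\Theta=\Theta_k$ for some $k$. Thus $\Theta\boxtimes\pi'$ is a quotient of the quadratic module $R_k$, and Theorem \ref{general} gives (1).

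If $\dim U=\dim W$, then (2) follows by symmetry. If $I$ has a unique irreducible quotient, some $R_k$ maps onto it. Then $I=R_k$ is quadratic, and (2) again follows.
\end{proof}

\subsection{Occurrence}
We use the following fact about the doubling zeta integral; see \cite{KR1,LR}, and \cite{Ya} for all the groups considered here. Let $W=U^-$, and let $L$ be the diagonal. For a section $f_s\in I(s,\chi)$ whose restriction to $K$ is independent of $s$, and a $K_U$-finite matrix coefficient $\varphi$ of $\pi$, the integral
$$\int_{G(U)}f_s(g,1)\,\varphi(g)\,dg$$
converges for $\operatorname{Re}s\gg0$ and continues meromorphically. These integrals are not all zero, and at each point their poles have order bounded independently of $f$ and $\varphi$. The leading Laurent coefficient of this family gives, at every $s$, a nonzero $H$-map
\begin{equation}\label{zeta}
I(s,\chi)\longrightarrow\pi\boxtimes\chi\pi^\vee.
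\end{equation}
With Theorem \ref{main}(1) and (2), this proves Corollary \ref{KR}.

\begin{proof}[Proof of Theorem \ref{main}(3)]
Take $L=\Delta\oplus S$, where $\Delta\subseteq U\odot U^-$ is the diagonal and $S\subseteq W$ is the isotropic subspace stabilized by $Q$. Restriction of functions maps $I$ onto a degenerate principal series $I(s',\chi)$ of $G(U\odot U^-)$. The moduli of $P$ and $Q$ agree on $\GL(S)$. So this map is equivariant for $G(U)\times Q$, if the unipotent radical of $Q$ acts trivially on the target and $\GL(S)$ acts by $\chi\nu^s$ times the square root of the modulus of $Q$.

Compose it with \eqref{zeta} at $s'$ and apply Frobenius reciprocity. We obtain a nonzero map
$$I\longrightarrow\pi\boxtimes\Ind_Q^{G(W)}(\chi\nu^s\boxtimes\chi\pi^\vee).$$
Any irreducible quotient of its image has the required form.
\end{proof}

In particular, if $I$ and this induced representation are both irreducible, then $\theta(\pi)$ is the induced representation itself.

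\section{Closed Orbits and the Limits of Duality}

Let $M$ be the module of $K$-finite sections of an equivariant line bundle $\mc L$ on $\Gr_G(r)$. Let $\mc O$ be an $H$-orbit on which $K_H$ is transitive, with complexified conormal bundle $\mc T$. Let $\mc J^e$ be the module of $K_H$-finite vectors in the space of smooth sections modulo those vanishing to order $e+1$ along $\mc O$. It is filtered by the modules of sections of $\mc L\otimes S^j\mc T$ over $\mc O$, for $0\le j\le e$. So $\mc J^e$ is admissible, and by density $M\to\mc J^e$ is surjective.

\subsection{The excluded parameters}
In the following examples $W=U^-$, and $\mc O$ consists of the Lagrangian subspaces $L_U\oplus L_W$ with $L_U\subseteq U$ and $L_W\subseteq W$. They prove Theorem \ref{sharp}(1) and (2).

\begin{ex}
Let $G=\UU(2n,2n)$, $H=\UU(n,n)\times\UU(n,n)$, $s=-n/2$ and $\gamma=n$. Then $\mc J^0=I'\boxtimes I'$, where $I'$ is the unitary module $I(0,\chi)$ of $\UU(n,n)$. For $I'$ we have $\delta_1(-n)=0$. So by Lemma \ref{transition}, the $K$-types with $m_1\le-n$ span a proper submodule. Hence $I'$ has at least two inequivalent irreducible summands, and any two summands correspond in $I(-n/2,\chi)$.
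\end{ex}

\begin{ex}
Let $G=\Sp_4(\C)$, $H=\Sp_2(\C)\times\Sp_2(\C)$, $s=-1$ and $\chi=1$. The central element $(-1,1)$ of $H$ acts by $1$ on $\mc L|_{\mc O}$ and by $-1$ on $\mc T$. So the module of sections of $\mc L\otimes\mc T$ is a direct summand of $\mc J^1$.

An element $(z_1,z_2)\in\GL(L_U)\times\GL(L_W)$ acts on the fiber of $\mc L$ by $\nu^{s+3/2}=|z_1z_2|$. It acts on the fiber of $\mc T$ by the two characters $z_1z_2$ and $\overline{z_1z_2}$. Put $\mu(z)=z/|z|$. In normalized induction for $\Sp_2(\C)$, the summand is
$$(\Ind\mu\boxtimes\Ind\mu)\oplus(\Ind\mu^{-1}\boxtimes\Ind\mu^{-1}).$$
The unitary principal series $\pi=\Ind\mu\simeq\Ind\mu^{-1}$ is irreducible and self-dual. So $\pi\boxtimes\pi^\vee$ is a quotient of $I(-1,1)$ at least twice, although $\pi$ is tempered.
\end{ex}

\begin{ex}
Let $G=\OO(2,2)$, $H=\OO(1,1)\times\OO(1,1)$, $s=-\frac32$ and $\chi=1$. The orbit $\mc O$ has four points, with stabilizer $\R^\times\times\R^\times$. This group acts on the $2$-jets at a point by the distinct characters $|z_1z_2|^{-1}$, $\operatorname{sgn}(z_1z_2)$ and $|z_1z_2|$. The first and the last both induce to $\pi\boxtimes\pi$, where $\pi=\Ind_{\R^\times}^{\OO(1,1)}|\cdot|$ is irreducible and self-dual. So $\pi\boxtimes\pi^\vee$ occurs twice as a summand of $\mc J^2$.
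\end{ex}

\subsection{The other isotropic Grassmannians}

\begin{proof}[Proof of Theorem \ref{sharp}(3)]
Let $u$ and $w$ be the Witt indices of $U$ and $W$. For isotropic subspaces $S_U\subseteq U$ and $S_W\subseteq W$, put $U_0=(S_U^\perp\cap U)/S_U$ and $W_0=(S_W^\perp\cap W)/S_W$.

\emph{Case 1: $r\le u+w$.} After interchanging $U$ and $W$ if necessary, we can choose $S=S_U\oplus S_W\in\Gr_G(r)$ with $U_0\ne0$ and $S_W\ne0$, and with $\dim S_W\ge2$ if $G$ is symplectic. In the symplectic case, assume $w\ge u$ and take $\dim S_W=\min(r,w)$. In the other cases, take $S$ inside $U$ or $W$ if possible. If this is impossible, then $S_U$ and $S_W$ are both nonzero, and $U_0\oplus W_0\ne0$ because $2r<\dim V$.

The stabilizer of $S$ in $H$ is parabolic. Let $\mc O=H\cdot S$. Then each $\mc J^e$ has finite length. Under the Levi factor, the normal space at $S$ has the summand $\Hom_D(S_W,U_0)$. On this summand $\phi\mapsto\phi^*B$ is a nonzero quadratic map, invariant under $\GL(S_U)\times G(U_0)$. So $S^{2e}\mc T$ has nonzero invariants under this group for every $e$.

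It follows that $\mc J^{2e}$ has a subquotient $A\boxtimes A'_e$, with $A$ independent of $e$. Here $A_e'$ is induced from an irreducible finite-dimensional representation on which a positive scalar $t\in\GL(S_W)$ acts by $t^{2e}$ times a fixed character. So the $A_e'$ have infinitely many infinitesimal characters. A module of finite length has an irreducible quotient with each infinitesimal character that occurs in it. Only finitely many irreducible representations of $G(U)$ share the infinitesimal character of $A$. One of them therefore corresponds to infinitely many $\pi'$.

\emph{Case 2: $b=r-u-w>0$.} Take $S_U$ and $S_W$ maximal, so that $G(U_0)$ and $G(W_0)$ are compact. Let $\mc O_0$ be the set of isotropic $b$-dimensional subspaces of $U_0\odot W_0$. These are the graphs of anti-isometries between $b$-dimensional subspaces of $U_0$ and $W_0$. By Witt's theorem they form one orbit of $G(U_0)\times G(W_0)$. Their preimages in $(S_U\oplus S_W)^\perp$ lie in a single $H$-orbit $\mc O\subseteq\Gr_G(r)$. The module $\mc J^0$ is parabolically induced from the sections of $\mc L$ over $\mc O_0$.

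Since $2b<\dim U_0+\dim W_0$, we may assume $b<\dim W_0$. Then $G(U_0)\backslash\mc O_0$ is the Grassmannian of $b$-dimensional subspaces of $W_0$, which has positive dimension. So a $G(U_0)$-type that occurs in the sections over $\mc O_0$ occurs with infinitely many $G(W_0)$-types. After induction, $\mc J^0$ has direct summands $A\boxtimes A'_e$ with $A$ fixed and with infinitely many infinitesimal characters. We conclude as in Case 1.
\end{proof}

\end{document}
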